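\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{parag}[lemma]{}
\numberwithin{equation}{section}

\newcommand{\SR}{\mathrm{S}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\preCP}{\mathcal{CP}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title[Cuntz semigroups and isomorphism of projective modules]{The Cuntz semigroup of a ring and isomorphism of projective modules}
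\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16D40, 06F05; Secondary 16E60, 46L05, 55S10}

\begin{document}

\begin{abstract}
For any ring $R$ we construct a conical monoid with two submonoids $M_0$, $M_1$, each the kernel of a morphism into a group, such that the Cuntz semigroup $\SR(R)$ is the intersection of the monoids of intervals in $M_0$ and in $M_1$. The same data describe the monoid $\V^*(R)$ of isomorphism classes of countably generated projective modules. It maps onto the intersection of the monoids of infinite series in $M_0$ and in $M_1$, and modules $P$, $Q$ with the same image satisfy $P\oplus P\cong Q\oplus Q$. The map is bijective in characteristic two and for complex Banach algebras. Conversely, every such intersection is $\V^*(R)$, with its Cuntz preorder, for an algebra $R$ over any prescribed field. The doubling cannot be avoided: using a Steenrod square, we find a real algebra whose preordered monoid is not such an intersection. Thus the range of the preordered monoid $\V^*(R)$ depends on the characteristic, whereas those of $\V(R)$ and $\SR(R)$ do not.
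\end{abstract}

\maketitle

\section{Introduction}

Direct sum decompositions of projective modules over a ring $R$ are recorded by two commutative monoids. The first, $\V(R)$, consists of the isomorphism classes of finitely generated projective modules. Its possible values are known: by the theorem of Bergman and Dicks, every conical monoid with an order-unit occurs for a hereditary algebra over any given field \cite{Ber74,BD78}. The second, $\V^*(R)$, consists of the classes of countably generated projective modules, and by Kaplansky's theorem these are the building blocks of all projective modules. Its values have been determined for particular classes of rings. Herbera and P\v{r}\'ihoda settled the noetherian semilocal case in \cite{HP10}, using Milnor's description of projective modules over a pullback, and obtained further semilocal examples in \cite{HP14}. Nazemian and Smertnig showed in \cite{NS} that, if every projective module is a direct sum of finitely generated ones, then $\V^*(R)$ arises from $\V(R)$ by adjoining countable sums universally.

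A coarser invariant was introduced by Antoine, Ara, Bosa, Perera and Vilalta in \cite{AABPV25}, following the Hilbert module picture of the Cuntz semigroup of a C*-algebra \cite{CEI}. They write $P\precsim Q$ if the inclusion in $P$ of each finitely generated submodule factors through $Q$, and denote by $\CP(R)$ the resulting ordered quotient of $\V^*(R)$. Their main theorem states that, for any ring, $\CP(R)$ is isomorphic to a monoid $\SR(R)$ built from sequences of matrices, and that its increasing sequences have suprema \cite[Theorem~4.13, Lemma~4.3]{AABPV25}. This is the \emph{Cuntz semigroup} of $R$.

Subsequent work has shown that $\SR(R)$ is an abstract $\Cu$-semigroup for left normal rings \cite[Theorem~7.8]{AABPV26}, and that it is the usual Cuntz semigroup when $R$ is a C*-algebra \cite[Theorem~4.3]{Qui}. Ara, Perera and Quingles proved that $\V^*(R)\to\SR(R)$ is bijective for rings of stable rank one \cite[Theorem~4.9]{APQ}. In general, however, this map forgets a great deal. For a purely infinite simple ring it identifies all nonzero modules.

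Our purpose is to refine the main theorem of \cite{AABPV25} from Cuntz equivalence to isomorphism, still for an arbitrary ring, and to do so in a form that admits a converse. By a \emph{system} $T$ we mean a conical monoid $M$ together with two morphisms from $M$ into abelian groups. Let $M_0$ and $M_1$ be their kernels. Write $\wh M$ for the monoid of infinite series in $M$ up to rebracketing, and $\Lambda_\sigma(M)$ for the monoid of countably generated intervals in $M$. We put
\[
\V^*(T)=\wh M_0\cap\wh M_1\subseteq\wh M,\qquad
\SR(T)=\Lambda_\sigma(M_0)\cap\Lambda_\sigma(M_1)\subseteq\Lambda_\sigma(M).
\]
Comparison of partial sums gives a preorder $\precsim$ on $\V^*(T)$, whose ordered quotient is $\SR(T)$. A series may be bracketed into $M_0$ in one way and into $M_1$ in another without having any partial sum in $M_0\cap M_1$. Such series account for the modules that are not direct sums of finitely generated ones.

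\begin{thmintro}[\ref{thm:structure}]\label{thmA}
Let $R$ be any ring. There are a system $T$ and a surjection $\rho\colon\V^*(R)\to\V^*(T)$, preserving countable sums, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $P\precsim Q$ if and only if $\rho(P)\precsim\rho(Q)$. Hence
\[
\CP(R)\cong\SR(R)\cong\Lambda_\sigma(M_0)\cap\Lambda_\sigma(M_1).
\]
\item If $\rho(P)=\rho(Q)$, then $P\oplus P\cong Q\oplus Q$.
\item If $2R=0$, or if $R$ is a complex Banach algebra, then $\rho$ is bijective.
\end{enumerate}
\end{thmintro}

By (i), every $\SR(R)$ is an intersection of two algebraic sub-$\Cu$-semigroups of a $\Cu$-semigroup, which strengthens the existence of suprema. We say that $R$ \emph{realizes} $T$ if there is an isomorphism of preordered monoids $\V^*(R)\cong\V^*(T)$ that preserves countable sums. The converse to Theorem~\ref{thmA} is a version of the Bergman--Dicks theorem for countably generated modules.

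\begin{thmintro}[\ref{thm:realization}]\label{thmB}
Let $k$ be a field. Every system is realized by a $k$-algebra. If $M_0\cap M_1$ contains a nonzero order-unit of $M$, the algebra can be taken to be a unital pullback of weakly semihereditary $k$-algebras.
\end{thmintro}

Together, these theorems determine the range of $\V^*(R)$, with its countable sums and its Cuntz preorder, on the not necessarily unital algebras over any field of characteristic two. On the class of all rings they determine the range of $\SR(R)$, and that of $\V^*(R)$ after inverting $2$. They also yield a unital algebra whose Cuntz semigroup is not a $\Cu$-semigroup (Example~\ref{exa:notCu}). Whether such a ring exists was left open in \cite{AABPV25,AABPV26,Qui}.

It is natural to expect that the doubling in Theorem~\ref{thmA} is an accident of the proof, and that every ring realizes a system. We show that this is false.

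\begin{thmintro}[\ref{thm:sign}]\label{thmC}
There is a unital $\R$-algebra $R$ such that the preordered monoid $\V^*(R)$ is not isomorphic to $\V^*(T)$ for any system $T$. In particular, it is not the preordered monoid of any ring of characteristic two, nor of any complex Banach algebra.
\end{thmintro}

The obstruction comes from the fact that interchanging two copies of a line has determinant $-1$. We do not determine the exact range of $\V^*(R)$ on all rings, which would have to take this sign into account. Nor do we decide which systems are realized by unital rings, beyond the sufficient condition in Theorem~\ref{thmB}.

Section~\ref{sec:systems} introduces series and systems. Theorem~\ref{thmA} is proved in Section~\ref{sec:ring} and Theorem~\ref{thmB} in Section~\ref{sec:realization}. Section~\ref{sec:sign} contains the proof of Theorem~\ref{thmC}.

\section{The monoids $\V^*(T)$ and $\SR(T)$}\label{sec:systems}

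In this section we recall what we need from \cite{AABPV25} and \cite{NS}, and define the monoids attached to a system. Monoids are commutative, $\N$ contains $0$, and rings need not have a unit.

\begin{parag}[The monoids $\V^*(R)$ and $\SR(R)$]\label{par:recall}
Let $R^+=\Z\oplus R$, and let $\preCP(R)$ be the class of countably generated projective right $R^+$-modules $P$ with $P=PR$. Up to isomorphism, these are the images of the idempotent column-finite $\N\times\N$ matrices over $R$. Their isomorphism classes form $\V^*(R)$.

Each finite subset of $P$ is fixed by an endomorphism whose image lies in a finitely generated submodule. Therefore $P\precsim Q$ if and only if each finite subset of $P$ is fixed by some composite $P\to Q\to P$. Both this condition and isomorphism can be expressed in terms of column-finite matrices. It follows that, if $I$ is an ideal of a unital ring $R$, then $\V^*(I)$, with its preorder and countable sums, is the part of $\V^*(R)$ given by $P=PI$.

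We use the following results from \cite[Section~4]{AABPV25}. If $(x_n)$ are finite matrices over $R$ with $x_n=y_{n+1}x_{n+1}x_n$ for some matrices $y_{n+1}$ over $R^+$, then the direct limit of free $R^+$-modules along the $x_n$ lies in $\preCP(R)$. Every module in $\preCP(R)$ arises in this way. The limit of $(x_n)$ is Cuntz below that of $(x'_n)$ exactly when each $x_n$ has the form $ax'_mb$. The ordered monoid of classes $[(x_n)]$ is $\SR(R)$, and we identify it with $\CP(R)$. The supremum of an increasing sequence is represented by a sequence that is cofinal, for this comparison of matrices, in the union of the given representatives.
\end{parag}

\begin{parag}[Series]
Let $M$ be a \emph{conical} monoid, so that $x+y=0$ forces $x=y=0$. We write $x\le y$ if $x+z=y$ for some $z$. A \emph{series} in $M$ is a formal sum $\sum_{n\ge1}x_n$. A \emph{bracketing} of it is obtained by adding up consecutive finite blocks of terms. Two series are \emph{braided} if there is a series $\sum z_n$, called a \emph{braiding}, such that
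\[
z_1+(z_2+z_3)+(z_4+z_5)+\cdots\quad\text{and}\quad(z_1+z_2)+(z_3+z_4)+\cdots
\]
are bracketings of the first and of the second, respectively. We write $\sum x_n\precsim\sum y_n$ if each partial sum of the first series is below some partial sum of the second. The notion of braiding, and the first assertion below, are taken from \cite{NS}.
\end{parag}

\begin{lemma}\label{lma:braid}
Let $X_n$, $Y_n$ be finitely generated projective modules over a unital ring $H$. Then $\bigoplus X_n\cong\bigoplus Y_n$ if and only if $\sum[X_n]$ and $\sum[Y_n]$ are braided in $\V(H)$. Moreover, $\bigoplus X_n\precsim\bigoplus Y_n$ if and only if $\sum[X_n]\precsim\sum[Y_n]$.
\end{lemma}
\begin{proof}
If the two modules are equal, choose partial sums of the two decompositions alternately, each containing the preceding one. Each is then a direct summand of the next, and the successive complements form a braiding. The converse is clear. The last assertion holds because a finitely generated projective module is Cuntz below $Q$ exactly when it is isomorphic to a direct summand of $Q$.
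\end{proof}

\begin{parag}[The monoid $\wh M$]\label{par:hat}
The Bergman--Dicks theorem says that, for a field $k$ and a conical monoid with order-unit $u\neq0$, there is a unital hereditary $k$-algebra $H$ such that $\V(H)$ is the given monoid and $[H]=u$; see \cite[Theorems~6.2 and~6.4]{Ber74} and \cite{BD78}. Apply it to $M\sqcup\{\infty\}$. Lemma~\ref{lma:braid} then shows that being braided is an equivalence relation on series in $M$, that the class of a series is unchanged by bracketing or reordering, and that $\precsim$ passes to classes. We denote the set of classes by $\wh M$. It has countable sums, formed by listing all the terms involved in any order.

Sending a series to the interval generated by its partial sums identifies the ordered quotient of $\wh M$ with $\Lambda_\sigma(M)$. The latter consists of the nonempty, upward directed, downward hereditary subsets of $M$ that have a countable cofinal subset. It is an algebraic $\Cu$-semigroup, in which suprema of increasing sequences are unions; see \cite[Section~2]{AABPV25}.
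\end{parag}

\begin{parag}[Systems]
A \emph{system} is a triple $T=(M,\partial_0,\partial_1)$, where $M$ is a conical monoid and $\partial_i\colon M\to G_i$ is a morphism into an abelian group. Put $M_i=\ker\partial_i$. The preorder of $M_i$ is induced from that of $M$, and a braiding of two series in $M_i$ has all its terms in $M_i$. Thus $\wh M_i\subseteq\wh M$, and $\Lambda_\sigma(M_i)$ is a sub-$\Cu$-semigroup of $\Lambda_\sigma(M)$. We define
\[
\V^*(T)=\wh M_0\cap\wh M_1,\qquad\SR(T)=\Lambda_\sigma(M_0)\cap\Lambda_\sigma(M_1).
\]
Call a series \emph{alternating} if its $n$th partial sum lies in $M_0$ for even $n$ and in $M_1$ for odd $n$. A braiding of a series in $M_1$ with a series in $M_0$ is alternating, so $\V^*(T)$ consists of the classes of alternating series. Interlacing two cofinal sequences, we see that $\SR(T)$ consists of the intervals generated by alternating series. Hence $\SR(T)$ is the ordered quotient of $\V^*(T)$. It is closed under increasing countable unions.
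\end{parag}

\section{The system of a ring}\label{sec:ring}

In this section we prove Theorem~\ref{thmA}. We exhaust a projective module by finite pieces, and use the passages from one piece to the next as generators of a monoid. The main point is that the module can be recovered from these generators after forgetting how they were attached to each other. Fix a ring $R$.

\begin{parag}[Pieces]
A \emph{piece} is a pair $A=(F_A,a)$, where $F_A=(R^+)^r$ for some $r\ge0$ and $a\in M_r(R)$. Put
\[
X_A=aF_A,\qquad Z_A=\{x\in F_A\mid ax=x\}\subseteq X_A.
\]
A \emph{morphism} $\varphi\colon A\to B$ is a module map $F_A\to F_B$ such that $\varphi(X_A)\subseteq X_B$, $\varphi(Z_A)\subseteq Z_B$, and $\psi\varphi$ is the identity on $X_A$ for some module map $\psi\colon F_B\to F_A$. It is \emph{compact} if $\varphi(F_A)\subseteq Z_B$. Morphisms are closed under composition and direct sums. A composite is compact if one of its factors is, and a direct sum is compact if all its summands are.

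An \emph{inner automorphism} of $A$ is a module automorphism $\theta$ of $F_A$ such that $(\theta-1)F_A\subseteq X_A$. These form a group, and they map $X_A$ onto itself. For morphisms $\varphi,\varphi'\colon A\to B$, write $\varphi\approx\varphi'$ if $\varphi'$ agrees on $Z_A$ with $\theta\varphi$ for some inner automorphism $\theta$ of $B$.
\end{parag}

\begin{lemma}\label{lma:inner}
Let $A$ and $B$ be pieces.
\begin{enumerate}[{\rm (i)}]
\item Given $\varphi\colon A\to B$ and an inner automorphism $\theta$ of $A$, there is an inner automorphism $\theta'$ of $B$ with $\theta'\varphi=\varphi\theta$ on $X_A$.
\item The equivalence relation $\approx$ is compatible with composition and direct sums.
\item Every even permutation $\pi$ of the summands of $A^m$ satisfies $\pi\approx1$. If $2R=0$, or if $R$ is a complex Banach algebra, this holds for all permutations.
\end{enumerate}
\end{lemma}
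\begin{proof}
(i): Put $\theta'=1+\varphi(\theta-1)\psi$. Since $\psi\varphi$ is the identity on $X_A$, the assignment $\theta\mapsto\theta'$ is multiplicative, so $\theta'$ is invertible. The other properties are immediate.

(ii): Compatibility with composition on the left follows from (i), and the rest is clear.

(iii): An even permutation matrix is a product of elementary matrices $e_{ij}(\pm1)$. Each of these preserves $Z_A^m$ and agrees there with the inner automorphism $e_{ij}(\pm a)$. For odd permutations we need, in addition, an inner automorphism of $A$ that acts as $-1$ on $Z_A$. If $2R=0$, take the identity. In the Banach case, take $\exp(\pi\mathrm{i}a^2)\in1+aM_r(R)$.
\end{proof}

\begin{parag}[Chains]
A \emph{chain} $(A_n,\varphi_n)$ is a sequence of compact morphisms $\varphi_n\colon A_n\to A_{n+1}$. Its \emph{limit} is the module
\[
\varinjlim F_{A_n}=\varinjlim X_{A_n}=\varinjlim Z_{A_n}.
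\]
Choose maps $\psi_n$ as in the definition of a morphism. The $\varphi_n$ have entries in $R$ and satisfy $\psi_{n+1}\varphi_{n+1}\varphi_n=\varphi_n$, so the limit belongs to $\preCP(R)$. Part (ii) of the next lemma is an algebraic form of Elliott's intertwining argument \cite{Ell10}.
\end{parag}

\begin{lemma}\label{lma:chains}
Let $(A_n,\varphi_n)$ and $(B_n,\chi_n)$ be chains with limits $P$ and $Q$.
\begin{enumerate}[{\rm (i)}]
\item Every module in $\preCP(R)$ is the limit of a chain.
\item If $A_n=B_n$ and $\varphi_n\approx\chi_n$ for all $n$, then $P\cong Q$.
\item If $P\cong Q$, there are compact morphisms $A_{n_1}\to B_{m_1}\to A_{n_2}\to\cdots$ such that the composite of any two consecutive ones is the connecting map of the corresponding chain. Each index, in turn, can be chosen as large as we wish.
\item $P\precsim Q$ if and only if each $A_n$ admits a morphism to some $B_m$.
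\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $E$ be an idempotent column-finite matrix over $R$. Choose finite coordinate projections $p_n$, increasing to the identity, with $p_{n+1}Ep_n=Ep_n$. Let $F_{A_n}$ be the image of $p_{2n+1}$, and let $a_n$ and $\varphi_n$ be the restrictions to it of $Ep_{2n}$ and $E$. Then $a_{n+1}\varphi_n=\varphi_n$ and $p_{2n+1}\varphi_na_n=a_n$, so this is a chain. The modules $X_{A_n}$ increase to the image of $E$.

(ii): By compactness, $\chi_{n+1}\varphi_n$ and $\varphi_{n+1}\varphi_n$ differ by an inner automorphism on the whole of $F_{A_n}$, and so do $\chi_{n+1}\chi_n$ and $\varphi_{n+1}\chi_n$. Compare both chains with $(\varphi_1,\chi_2,\varphi_3,\chi_4,\dots)$, composing the maps in pairs. This reduces us to the case $\chi_n=\theta_n\varphi_n$ with $\theta_n$ inner.

Put $\alpha_1=1$. Given an inner automorphism $\alpha_n$ of $A_n$, Lemma~\ref{lma:inner} provides an inner $\alpha_n'$ with $\alpha'_n\chi_n=\chi_n\alpha_n$ on $X_{A_n}$. Set $\alpha_{n+1}=\alpha'_n\theta_n$. Then $\alpha_{n+1}\varphi_n=\chi_n\alpha_n$ on $X_{A_n}$, and the $\alpha_n$ induce an isomorphism $P\to Q$.

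For the remaining parts, let $\iota_n\colon F_{A_n}\to P$ and $\kappa_m\colon F_{B_m}\to Q$ be the canonical maps. The maps $\psi_n\cdots\psi_{l-1}\colon X_{A_l}\to F_{A_n}$, for $l>n$, are compatible. They define $g_n\colon P\to F_{A_n}$ with $g_n\iota_n=1$ on $X_{A_n}$. Likewise we obtain $g'_m\colon Q\to F_{B_m}$. In particular, $Q$ is the increasing union of the embedded copies $\kappa_m(Z_{B_m})$. This has the following consequence.
\begin{enumerate}
\item[$(*)$] Let $h\colon F_A\to Q$ and $h'\colon Q\to F_A$ satisfy $h'h=1$ on $X_A$. Then, for all large $m$, there is a unique compact morphism $\alpha\colon A\to B_m$ with $\kappa_m\alpha=h$.
\end{enumerate}

(iii): Identify $P$ with $Q$, and apply $(*)$ alternately to the maps $\iota_n$ and $\kappa_m$. Uniqueness gives the assertion on composites.

(iv): If $P\precsim Q$, choose $f\colon P\to Q$ and $f'\colon Q\to P$ with $f'f\iota_n=\iota_n$, and apply $(*)$ to $f\iota_n$ and $g_nf'$. Conversely, let $\varphi\colon A_n\to B_m$ be a morphism, with associated map $\psi$. Then $(\iota_n\psi g'_m)(\kappa_m\varphi g_n)$ fixes $\iota_n(X_{A_n})$.
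\end{proof}

\begin{parag}[Walls and slabs]
Put $d=1$ if $2R=0$ or $R$ is a complex Banach algebra, and $d=2$ otherwise. Write $\varphi\equiv\varphi'$ if $\varphi^{\oplus d}\approx\varphi'^{\oplus d}$. By Lemma~\ref{lma:inner}, this relation is compatible with composition and direct sums, and $\pi\equiv1$ for \emph{every} permutation $\pi$ of equal summands.

A \emph{label} is a pair $\gamma$ consisting of a piece $A_\gamma$ with $X_{A_\gamma}\neq0$ and a natural number, the \emph{height} of $\gamma$. Let $\Gamma$ be the set of labels. A \emph{wall} is an element $W$ of the free monoid $\N^{(\Gamma)}$. It determines the piece $A_W=\bigoplus_\gamma A_\gamma^{W(\gamma)}$, where the labels are taken in some fixed order. An \emph{arrow} $f\colon W\to W'$ is a $\equiv$-class of morphisms $A_W\to A_{W'}$. We put
\[
s(f)=W,\qquad t(f)=W',\qquad\partial f=W'-W\in\Z^{(\Gamma)}.
\]
The identification $A_W\oplus A_U\cong A_{W+U}$ is unique up to permutations of summands with the same label. Hence the direct sum of arrows is well defined, functorial, associative and \emph{commutative}.

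Write $W<W'$ if every height occurring in $W$ is smaller than every height occurring in $W'$. A \emph{slab} is an arrow $f$ that has a compact representative and satisfies $s(f)<t(f)$. We call the labels of $s(f)$ and $t(f)$ its \emph{inputs} and \emph{outputs}. The unique arrow $e_W\colon0\to W$ is a slab. There is no arrow $W\to0$ with $W\ne0$, so every slab other than $e_0$ has an output.

A \emph{word} is a finite formal sum $w$ of slabs, and $\partial w$ is defined additively. An ordering $f_1,\dots,f_r$ of its terms is \emph{admissible} at the wall $W$ if
\[
U_j:=W+\partial(f_1+\dots+f_{j-1})-s(f_j)
\]
is a wall for each $j$. It then defines an arrow
\[
\langle w\rangle_W=(f_r\oplus1_{U_r})\cdots(f_1\oplus1_{U_1})\colon W\to W+\partial w.
\]
The use of commutative monoidal categories to evaluate such words is familiar from the theory of Petri nets; see \cite{MM90}.
\end{parag}

\begin{lemma}\label{lma:words}
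Let $w$ be a word, and suppose that $W$ and $W+\partial w$ are walls. Then $w$ has an ordering admissible at $W$, and $\langle w\rangle_W$ does not depend on the ordering. If $W<W+\partial w$, then $\langle w\rangle_W$ is a slab.
\end{lemma}
\begin{proof}
Let $h(f)$ be the largest height of an input of $f$, or $-1$ if $f$ has no inputs. Order $w$ so that $h$ is nondecreasing. If the height of $\gamma$ exceeds $h(f_j)$, then $\gamma$ is not an input of $f_1,\dots,f_j$, and $U_j(\gamma)\ge0$. Otherwise $\gamma$ is not an output of $f_j,\dots,f_r$, and $U_j(\gamma)\ge(W+\partial w)(\gamma)\ge0$. So this ordering is admissible.

Suppose that $g$ immediately follows $f$ in an admissible ordering, and that $h(g)\le h(f)$. No output of $f$ is an input of $g$. Hence the wall reached just before $f$ has the form $s(f)+s(g)+U$. We may therefore interchange $f$ and $g$, and in both orders their contribution is $f\oplus g\oplus1_U$. Such interchanges turn any admissible ordering into the one chosen above. This proves independence.

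Finally, let $W<W+\partial w$, and compute $\langle w\rangle_W$ with compact representatives. No label of $W$ occurs in the final wall, so each summand of $A_W$ eventually enters a slab. That slab maps it into the submodule $Z$ of the next piece, and all later maps preserve these submodules. Thus the composite is compact.
\end{proof}

\begin{parag}[The system of $R$]\label{par:M}
Let $M$ be the monoid generated by the slabs, subject to the relations
\begin{equation}\label{eq:rel}
w=\langle w\rangle_W\quad\text{whenever $W$ and $W+\partial w$ are walls with $W<W+\partial w$.}
\end{equation}
The map $\partial$ descends to $M$. Let $\partial_0$ and $\partial_1$ be its components on the labels of even and of odd height.

The empty word gives $e_0=0$. If a word $w$ contains a slab other than $e_0$, then an output of maximal height in $w$ is not an input in $w$, and so $\partial w\ne0$. It follows that $M$ is conical. Thus $T=(M,\partial_0,\partial_1)$ is a system.

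In an admissible ordering, a slab $f=\langle w\rangle_{s(f)}$ can be replaced by an ordering of $w$ admissible at $s(f)$. The result is admissible and defines the same arrow. By Lemma~\ref{lma:words}, the arrow $\langle x\rangle_W$ is therefore well defined for $x\in M$, whenever $W$ and $W+\partial x$ are walls. If $W+\partial(x+y)$ is also a wall, then
\[
\langle x+y\rangle_W=\langle y\rangle_{W+\partial x}\langle x\rangle_W.
\]
Note also that $x=e_{\partial x}$ whenever $\partial x$ is a wall. In particular, $e_{W+U}=e_W+e_U$.

A series $\sum x_n$ in $M$ is \emph{standard} if the elements $W_n=\partial(x_1+\dots+x_n)$ are walls and $W_n<W_{n+1}$ for all $n$. Its partial sums are then the $e_{W_n}$, and $x_{n+1}$ equals the slab $\langle x_{n+1}\rangle_{W_n}$. Either all $W_n$ are zero, or they are eventually nonzero and their smallest heights tend to infinity. Compact representatives of these slabs form a chain, and we say that the series \emph{presents} the limit of any chain so obtained. A bracketing of a standard series presenting $P$ is standard and presents $P$.

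By Lemma~\ref{lma:chains}(i), every $P\in\preCP(R)$ is presented by a standard series. Indeed, if $P\neq0$, omit the finitely many pieces with $X_{A_n}=0$ from a chain for $P$, and give the others any strictly increasing heights. If one standard series presents both $P$ and $Q$, then
\begin{equation}\label{eq:double}
P^d\cong Q^d,
\end{equation}
by Lemma~\ref{lma:chains}(ii) and the definition of $\equiv$.
\end{parag}

\begin{lemma}\label{lma:standard}
Every element of $\V^*(T)$ is the class of a standard series.
\end{lemma}
\begin{proof}
Take an alternating series and write each term as a word. We obtain a countable family of slabs whose sum is the given element. For each label $\gamma$, the coefficient of $\gamma$ in $\partial$ vanishes on every second partial sum. Hence the occurrences of $\gamma$ as an output can be matched bijectively with its occurrences as an input.

These matchings make the family into a directed graph whose edges carry labels. Each vertex has finite degree, and the heights of the edges increase strictly along directed paths. So each vertex has only finitely many ancestors. For a finite set $K$ of vertices, let $x_K\in M$ be its sum. Then $\partial x_K$ is the sum of the labels of the edges leaving $K$, minus the corresponding sum for the edges entering $K$. Call $K$ \emph{initial} if no edge enters it. Every finite set lies in a finite initial set.

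Let $K$ be finite and initial, and let $h\in\N$. We claim that, for every sufficiently large finite initial set $K'\supseteq K$, we can write $x_{K'\setminus K}=u+v$ so that $\partial(x_K+u)$ is a wall all of whose heights exceed $h$.

Let $J$ consist of $K$ and all its descendants. Only finitely many edges of height at most $h$ start in $J$. Assume that $K'$ contains both ends of each of them. The set $D=K'\setminus J$ is initial. Thus $\partial x_D=U+U'$, where the wall $U$ comes from the edges going from $D$ to $K'\cap J$, and $U'$ comes from the other edges leaving $D$. It follows that $x_D=e_U+e_{U'}$. Put
\[
u=e_U+x_{(K'\cap J)\setminus K},\qquad v=e_{U'}.
\]
All edges entering $K'\cap J$ come from $D$, so $\partial(x_K+u)=U+\partial x_{K'\cap J}$ is the sum of the labels of the edges leaving $K'\cap J$. These edges start in $J$ and end outside $K'$. Their heights therefore exceed $h$, which proves the claim.

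Applying the claim repeatedly, we find finite initial sets $K_1\subseteq K_2\subseteq\cdots$ exhausting the graph, and decompositions $x_{K_{j+1}\setminus K_j}=u_j+v_j$, such that
\[
(x_{K_1}+u_1)+(v_1+u_2)+(v_2+u_3)+\cdots
\]
is standard. This series is braided with $x_{K_1}+(u_1+v_1)+(u_2+v_2)+\cdots$, which represents the given element.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $R$ be any ring, and let $T$ be its system. For $P\in\preCP(R)$, let $\rho(P)$ be the class of a standard series presenting $P$. This defines a surjection $\rho\colon\V^*(R)\to\V^*(T)$ that preserves countable sums. Moreover:
\begin{enumerate}[{\rm (i)}]
\item $P\precsim Q$ if and only if $\rho(P)\precsim\rho(Q)$. Hence $\SR(R)\cong\SR(T)$.
\item If $\rho(P)=\rho(Q)$, then $P\oplus P\cong Q\oplus Q$.
\item If $2R=0$, or if $R$ is a complex Banach algebra, then $\rho$ is bijective.
\end{enumerate}
\end{theorem}
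\begin{proof}
Let $\sum x_n$ and $\sum y_n$ be standard series, with walls $W_n$ and $W'_n$, presenting $P$ and $Q$.

Suppose that $P\cong Q$. By Lemma~\ref{lma:chains}(iii), after bracketing both series there are slabs $\alpha_n\colon W_n\to W'_n$ and $\beta_n\colon W'_n\to W_{n+1}$ whose consecutive composites are the terms of the two series. By \eqref{eq:rel},
\[
x_1+\alpha_1=y_1,\qquad\alpha_n+\beta_n=x_{n+1},\qquad\beta_n+\alpha_{n+1}=y_{n+1}.
\]
Thus $x_1+\alpha_1+\beta_1+\alpha_2+\cdots$ is a braiding, and $\rho$ is well defined with values in $\wh M$. We may choose $W_n$ concentrated in height $n+1$. The series is then alternating, so $\rho(P)\in\V^*(T)$. Surjectivity follows from Lemma~\ref{lma:standard}.

Given modules $P_1,P_2,\dots$, present $P_i$ by a standard series $\sum_nx_{i,n}$ whose $n$th wall is zero for $n<i$ and is concentrated in height $n$ otherwise. Then $\sum_n(\sum_{i\le n}x_{i,n})$ is standard and presents $\bigoplus P_i$. Hence $\rho$ preserves countable sums.

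(i): If $e_{W_n}+x=e_{W'_m}$, then $\langle x\rangle_{W_n}$ is an arrow $W_n\to W'_m$. Conversely, given such an arrow, composition with connecting maps yields a slab $f\colon W_n\to W'_l$ for large $l$, and $e_{W_n}+f=e_{W'_l}$. Now apply Lemma~\ref{lma:chains}(iv).

(ii) and (iii): Let $\sum z_n$ be a braiding of $\sum x_n$ and $\sum y_n$. Under $\partial$, its partial sums give walls of the two series alternately. Bracketing it into blocks of odd length produces another braiding, and if the blocks are long enough the result is standard. So we may assume that $\sum z_n$ is standard, and presents a module $L$. Then some bracketing of $\sum x_n$ presents both $P$ and $L$, and some bracketing of $\sum y_n$ presents both $Q$ and $L$. By \eqref{eq:double}, $P^d\cong L^d\cong Q^d$.
\end{proof}

By (i) and \cite[Theorem~4.9]{APQ}, the map $\rho$ is also bijective when $R$ has stable rank one.

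\section{Pullbacks of weakly semihereditary algebras}\label{sec:realization}

In this section we prove Theorem~\ref{thmB}. As in \cite{HP10,HP14}, the realizing ring is a pullback. We choose its components so that every patching isomorphism can be lifted. Fix a field $k$. For a homomorphism $H'\to H$ of unital rings, a bar will denote the functor $-\otimes_{H'}H$.

\begin{parag}[Universal constructions and patching]\label{par:tools}
We use three known results.
\begin{enumerate}[{\rm (a)}]
\item Let $B$ be a unital $k$-algebra, and let $X$, $Y$ be nonzero finitely generated projective $B$-modules. Form $B'$ by adjoining a universal idempotent endomorphism of $X$, or a universal isomorphism $X\to Y$. If $B$ is right hereditary, then so is $B'$. The monoid $\V(B')$ is generated by the image of $\V(B)$ together with, in the first case, the image and kernel of the new idempotent \cite[Section~5]{Ber74}.
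\item A direct limit of right hereditary rings is weakly semihereditary. Over a weakly semihereditary ring, every projective module is a direct sum of finitely generated ones; see \cite{Ber72,BD78,MPR07}.
\item Let $R=H_0\times_HH_1$, where the maps $H_i\to H$ are surjective. If $P_i$ are projective $H_i$-modules and $\ol P_0\cong\ol P_1$, then their pullback $P$ along this isomorphism is a projective $R$-module with $P\otimes_RH_i\cong P_i$. Every projective $R$-module is the pullback of the modules it induces \cite[Theorems~2.1--2.3]{Mil71}.
\end{enumerate}
In (c), if $P_0$ and $P_1$ are countably generated, then so is $P$. Indeed, write $P$ as a direct sum of countably generated modules. All but countably many of them induce zero over both $H_i$, and hence are zero.
\end{parag}

\begin{lemma}\label{lma:cover}
Let $H$ be a nonzero unital $k$-algebra, and let $\partial$ be a morphism from $\V(H)$ to a group with $\partial[H]=0$. There are a weakly semihereditary $k$-algebra $H'$ and a surjection $H'\to H$ that induces an isomorphism $\V(H')\to\ker\partial$. Moreover, for finitely generated projective $H'$-modules $X$ and $Y$, every isomorphism $\ol X\to\ol Y$ lifts to an isomorphism $X\to Y$.
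\end{lemma}
\begin{proof}
For each idempotent matrix $e\ne0,1$ over $H$ with $\partial[e]=0$, adjoin to $k$ a universal idempotent matrix of the same size, and map it to $e$. This gives $B_1\to H$. Suppose that $B_n\to H$ has been constructed. For each pair of nonzero finitely generated projective $B_n$-modules, given by idempotent matrices, and each isomorphism between the induced $H$-modules, adjoin a universal isomorphism and map it to the given one. This gives $B_{n+1}\to H$. Let $H'=\varinjlim B_n$.

Each operation involves only finitely many earlier generators and relations. So $H'$ is a direct limit of algebras obtained from $k$ by finitely many operations. By (a) and (b) it is weakly semihereditary, and $\V(H')$ is generated by $[H']$ and the classes of the universal idempotents and their complements. These generators map to nonzero elements of $\ker\partial$, and every element of $\ker\partial$ is attained. In particular, $\ol X=0$ implies $X=0$.

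Any two finitely generated projective $H'$-modules come from some $B_n$. Hence isomorphisms lift by construction, and $\V(H')\to\V(H)$ is injective. Lifting the automorphisms $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ of $H^2$ shows that $H'\to H$ is onto.
\end{proof}

\begin{lemma}\label{lma:lift}
Let $H'\to H$ be as in Lemma~\ref{lma:cover}, and let $P$, $Q$ be countably generated projective $H'$-modules.
\begin{enumerate}[{\rm (i)}]
\item Every homomorphism $\ol P\to\ol Q$ lifts.
\item If $P$ is finitely generated, every split monomorphism $\ol P\to\ol Q$ lifts to a split monomorphism.
\item Every isomorphism $\ol P\to\ol Q$ lifts to an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) holds because $Q\to\ol Q$ is onto and $P$ is projective.

(ii): The image is a direct summand of $\ol D$ for some finitely generated direct summand $D$ of $Q$. Its complement has class in $\ker\partial$, so is isomorphic to $\ol E$ for a finitely generated projective module $E$. Lift the resulting isomorphism $\ol P\oplus\ol E\to\ol D$.

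(iii): Let $h$ be the isomorphism. Suppose that $P=X\oplus P'$ and $Q=Y\oplus Q'$, with $X$ and $Y$ finitely generated, and that $\alpha\colon X\to Y$ is an isomorphism lifting the restriction of $h$. Then $h$ is triangular, and its component $h'\colon\ol{P'}\to\ol{Q'}$ is an isomorphism. Let $C$ be any finitely generated direct summand of $P'$. Lift $h'|_{\ol C}$ to a split monomorphism $\beta\colon C\to Q'$, and lift the component $\ol C\to\ol Y$ of $h$ to a map $\lambda$. Then
\[
\begin{pmatrix}\alpha&\lambda\\0&\beta\end{pmatrix}\colon X\oplus C\to Y\oplus\beta(C)
\]
is an isomorphism between direct summands that extends $\alpha$ and lifts the restriction of $h$. Its domain can be made to contain any given element of $P$. Starting from $X=Y=0$, and applying this step alternately to $h$ and $h^{-1}$, we exhaust $P$ and $Q$.
\end{proof}

\begin{theorem}\label{thm:realization}
Every system $T=(M,\partial_0,\partial_1)$ is realized by a $k$-algebra. If $M_0\cap M_1$ contains an order-unit $u\ne0$ of $M$, then $T$ is realized by a unital pullback $R$ of weakly semihereditary $k$-algebras, with $[R]$ corresponding to $u$.
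\end{theorem}
\begin{proof}
Assume first that $u$ exists. Choose a hereditary $k$-algebra $H$ with $\V(H)=M$ and $[H]=u$. Let $H_i\to H$ be given by Lemma~\ref{lma:cover} for $\partial_i$, and put $R=H_0\times_HH_1$. By Lemma~\ref{lma:braid}, $\V^*(H)=\wh M$ and $\V^*(H_i)=\wh M_i$. For a projective $R$-module $P$, write $P_i=P\otimes_RH_i$.

The assignment $P\mapsto\ol P$ preserves countable sums and $\precsim$. By \ref{par:tools}(c), it maps $\V^*(R)$ onto $\wh M_0\cap\wh M_1$. An isomorphism $\ol P\to\ol Q$ lifts to isomorphisms $P_i\to Q_i$ by Lemma~\ref{lma:lift}, and these patch to give $P\cong Q$. So the assignment is injective.

Suppose that $\ol P\precsim\ol Q$, and fix a finite subset of $P$. Choose finitely generated direct summands $C_i$ of $P_i$ containing its images, with $\ol C_0\subseteq\ol C_1$. There is a split monomorphism $\ol C_1\to\ol Q$. Lifting it, we obtain $f_1\colon P_1\to Q_1$ and $g_1\colon Q_1\to P_1$ with $g_1f_1=1$ on $C_1$. The restriction of $\ol f_1$ to $\ol C_0$ is a split monomorphism, so it lifts to a split monomorphism $\beta\colon C_0\to Q_0$.

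Define $f_0$ to be $\beta$ on $C_0$ and any lift of $\ol f_1$ on a complement. Define $g_0$ to be $\beta^{-1}$ on $\beta(C_0)$ and any lift of $\ol g_1$ on a complement. Then $\ol f_0=\ol f_1$ and $\ol g_0=\ol g_1$. These maps patch to a composite $P\to Q\to P$ that fixes the given finite set. Hence $P\precsim Q$, and $R$ realizes $T$.

In general, put $M'=M\sqcup(G_0\times G_1)$, with $x+g=(\partial_0x,\partial_1x)+g$ for $x\in M$ and $g\in G_0\times G_1$. Extend $\partial_i$ by the coordinate projections. We get a system $T'$, in which the neutral element of $G_0\times G_1$ is a nonzero order-unit lying in both kernels. Let $R$ be a unital algebra realizing $T'$. The subset $\V^*(T)$ of $\V^*(T')$ is closed under countable sums and summands. Let $I$ be the sum of the trace ideals of the corresponding $R$-modules. These modules satisfy $P=PI$. Conversely, a countably generated projective module with $P=PI$ is a direct summand of a countable direct sum of them. By \ref{par:recall}, the algebra $I$ realizes $T$.
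\end{proof}

For a monoid $V$, let $V[\frac12]$ be the direct limit of $V$ under multiplication by $2$. Theorems~\ref{thm:structure} and~\ref{thm:realization} give the following.

\begin{corollary}
Let $k$ be a field, and let $T$ range over all systems.
\begin{enumerate}[{\rm (i)}]
\item If $k$ has characteristic two, then the preordered monoids with countable sums $\V^*(R)$, for $R$ a $k$-algebra, are exactly the $\V^*(T)$.
\item The ordered monoids $\SR(R)$ are exactly the $\SR(T)$, and the monoids $\V^*(R)[\frac12]$ are exactly the $\V^*(T)[\frac12]$. Here $R$ may range over all rings or over all $k$-algebras.
\end{enumerate}
\end{corollary}

\begin{example}\label{exa:notCu}
There is a unital $k$-algebra $R$ such that $\SR(R)$ is not a $\Cu$-semigroup.
\end{example}
\begin{proof}
Take $M=\N^3$ with $\partial_0(a,b,c)=2a-b-c$, $\partial_1(a,b,c)=2b-a-c$ and $u=(1,1,1)$. Then $\Lambda_\sigma(M)=(\N\cup\{\infty\})^3$. Elements of $\SR(T)$ satisfy $2a=b+c$ and $2b=a+c$. Since $(1,2,0)\in M_0$ and $(2,1,0)\in M_1$, we get
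\[
\SR(T)=\{nu\mid n\in\N\}\cup\{(\infty,\infty,c)\mid c\in\N\cup\{\infty\}\}.
\]
The only elements below $x=(\infty,\infty,0)$ are $0$ and $x$. Also $x\not\ll x$, because $x\le\sup_nnu$ while $x\not\le nu$ for all $n$. So $x$ is not the supremum of a $\ll$-increasing sequence, and axiom (O2) fails.
\end{proof}

This particular monoid can also be realized by combining \cite[Theorem~2.6]{HP10} with the description of the order for semilocal rings in \cite[Section~6]{AABPV25}.

\section{Signs and the characteristic}\label{sec:sign}

In this section we prove Theorem~\ref{thmC}. We first show that certain morphisms into $\SR(T)$ always lift to $\V^*(T)$. We then build a real algebra for which such a lift would give a local linear formula for the cup square of a $2$-cocycle.

\begin{parag}[Flows]
Let $I$ and $J$ be finite sets, and let $c\colon\Z^I\to\Z^J$ be a homomorphism. The elements of the monoid $N=\N^I\cap\ker c$ will be called \emph{flows}. We identify indices with basis vectors, and write $y=y^+-y^-$ for the decomposition of an integer vector into its positive and negative parts. Put $\Delta=I\sqcup J$, and define morphisms $s,t\colon\N^I\to\N^\Delta$ by
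\[
s(f)=f+c(f)^-,\qquad t(f)=f+c(f)^+\qquad(f\in I).
\]
Then $sz=tz$ for every flow $z$. We also put
\[
z^\perp=\{y\in\Z^J\mid y\cdot c(f)=0\text{ whenever }z_f\ne0\},
\]
which is a direct summand of $\Z^J$. A map $\omega$ from $N\times N$ to an abelian group is a \emph{factor set} if
\[
\omega(z,z')+\omega(z+z',z'')=\omega(z',z'')+\omega(z,z'+z'').
\]
\end{parag}

\begin{lemma}\label{lma:flows}
Let $T$ be a system, and let $\sigma_n\colon\N^\Delta\to\SR(T)$, for $n\ge1$, be monoid morphisms with $\sigma_ns\le\sigma_{n+1}t$. Then the map $z\mapsto\sup_n\sigma_n(sz)$ lifts to a monoid morphism $N\to\V^*(T)$.
\end{lemma}
\begin{proof}
For $\gamma\in\Delta$, choose an increasing cofinal sequence $(a_{n,j}(\gamma))_{j\ge n}$ in the interval $\sigma_n(\gamma)$, with $a_{n,j}(\gamma)\in M_0$ for even $j$ and $a_{n,j}(\gamma)\in M_1$ for odd $j$. Extend $a_{n,j}$ additively to $\N^\Delta$. We make these choices by induction on $j$ and, for fixed $j$, by induction on $n$. Since $a_{n,j}(sf)\in\sigma_n(sf)\subseteq\sigma_{n+1}(tf)$, we can arrange that
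\[
a_{n,j}(sf)\le a_{n+1,j}(tf)\qquad(f\in I,\ n<j).
\]
Choose $b_n(f)\in M$ with $a_{n,n}(sf)+b_n(f)=a_{n+1,n+1}(tf)$, and extend $b_n$ additively. For a flow $z$, the series
\[
a_{1,1}(sz)+b_1(z)+b_2(z)+\cdots
\]
depends additively on $z$. Its partial sums are the $a_{n,n}(sz)$, so it is alternating. As $a_{n,j}(sz)\le a_{j,j}(sz)$, these partial sums generate the interval $\bigcup_n\sigma_n(sz)$.
\end{proof}

\begin{parag}[The algebra $R_c$]\label{par:Rc}
Consider orthogonal idempotents $e_{\gamma,n}$, for $\gamma\in\Delta$ and $n\ge1$. For $W\in\N^\Delta$, let $e_{W,n}$ be the diagonal matrix in which $e_{\gamma,n}$ appears $W(\gamma)$ times. Let $A$ be the universal $\R$-algebra generated by these idempotents and by the entries of matrices $v_{f,n}$ and $w_{f,n}$, for $f\in I$, subject to
\begin{gather*}
v_{f,n}=e_{tf,n+1}v_{f,n}e_{sf,n},\qquad w_{f,n}=e_{sf,n}w_{f,n}e_{tf,n+1},\\
w_{f,n}v_{f,n}=e_{sf,n}.
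\end{gather*}
Let $A_n$ be the subalgebra generated by the generators whose second index is at least $n$. Let $C_n$ be the algebra of continuous real functions on $[1,\infty)$ whose closed support lies in $[1,n+1)$. We define $R_c$ to be the real unitization of the subalgebra
\[
\sum_{n\ge1}C_n\otimes A_n\subseteq C([1,\infty))\otimes A,
\]
where tensor products are algebraic. Evaluation at the point $n$ maps $R_c$ into the real unitization $\tilde A_n$ of $A_n$.

Choose $\chi_{n,j}\in C_n$, for $j\geq1$, equal to $1$ on $[1,n+1-\frac1j]$ and satisfying $\chi_{n,j+1}\chi_{n,j}=\chi_{n,j}$. Then $\sigma_n(W)=[(\chi_{n,j}e_{W,n})_j]$ defines a monoid morphism $\sigma_n\colon\N^\Delta\to\SR(R_c)$. We have $\sigma_ns\le\sigma_{n+1}t$, since
\[
\chi_{n,j}e_{sf,n}=(\chi_{n,j}w_{f,n})(\chi_{n+1,1}e_{tf,n+1})(\chi_{n,j+1}v_{f,n}).
\]
\end{parag}

\begin{parag}[Representations and matchings]
A \emph{representation} $\xi$ consists of finite-dimensional real vector spaces $\xi(\gamma,n)$, nonzero for $\gamma\in I$, together with linear maps $v_{f,n}\colon\xi(sf,n)\to\xi(tf,n+1)$ and left inverses $w_{f,n}$. Here $\xi(W,n)=\bigoplus_\gamma\xi(\gamma,n)^{W(\gamma)}$. We also write $\xi$ for the left $A$-module $\bigoplus_{\gamma,n}\xi(\gamma,n)$, and $\dim\xi$ for its family of dimensions. We say that $\xi$ is \emph{tight} on a flow $z$ if $v_{f,n}$ is invertible for all $n$ whenever $z_f\ne0$. This depends only on $\dim\xi$.

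Put $E_n(z)=\bigoplus_f\xi(sf,n)^{z_f}$. Since $sz=tz$, we may match the summands of $\bigoplus_f\xi(tf,n)^{z_f}$ with those of $E_n(z)$, respecting their indices in $\Delta$. Fix such a matching $\mu_z$, independent of $n$ and $\xi$, which preserves the order of the summands with each index in $I$. We obtain maps
\[
\theta_n(z)=\mu_z\circ\bigoplus_fv_{f,n}^{\oplus z_f}\colon E_n(z)\to E_{n+1}(z).
\]
Identify $E_n(z)\oplus E_n(z')$ with $E_n(z+z')$ by placing, for each $f$, the copies coming from $z$ first, and do the same with $t$ in place of $s$. Then $\theta_n(z+z')$ and $\theta_n(z)\oplus\theta_n(z')$ differ by the permutation $\mu_{z+z'}(\mu_z\oplus\mu_{z'})^{-1}$. It fixes the summands indexed by $I$. Let $\beta(z,z')\in\F_2^J$ record its parity on the summands with each index in $J$.

Our identifications are associative, so $\beta$ is a factor set. Placing $z'$ before $z$ permutes the summands of index $\gamma$ with parity $\sum_fz_fz'_f\,s(f)_\gamma$ on one side and $\sum_fz_fz'_f\,t(f)_\gamma$ on the other. Therefore
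\begin{equation}\label{eq:comm}
\beta(z,z')+\beta(z',z)=\sum_fz_fz'_f\,c(f)\quad\text{in }\F_2^J.
\end{equation}
\end{parag}

\begin{proposition}\label{prp:factor}
Suppose that $z\mapsto\sup_n\sigma_n(sz)$ lifts to a monoid morphism $N\to\V^*(R_c)$. Then there is a factor set $\omega\colon N\times N\to\F_2^J$ such that
\begin{enumerate}[{\rm (i)}]
\item $\omega(z,z')+\omega(z',z)=\sum_fz_fz'_f\,c(f)$;
\item $y\cdot\omega(z,z')=0$ for all $y\in(z+z')^\perp$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let the lift be given by modules $P(z)$, and fix isomorphisms $P(z)\oplus P(z')\cong P(z+z')$. The class of $P(z)$ dominates $\sigma_n(sz)$, which evaluation at $n$ sends to the class of the idempotent $e_{sz,n}$. So we may also fix, for each $z$ and $n$, a split embedding of the projective $\tilde A_n$-module defined by $\bigoplus_fe_{sf,n}^{\oplus z_f}$ into $P(z)\otimes_{R_c}\tilde A_n$, together with a retraction.

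\emph{Step 1: Orientations.} Let $\xi$ be tight on $z$. For $x\ge1$, put $P(z)_{\xi,x}=P(z)\otimes_{R_c}\xi$, where $R_c$ acts through evaluation at $x$. By \ref{par:recall}, the dimension of this space is the supremum of the ranks at $(\xi,x)$ of any sequence of matrices representing the class of $P(z)$. It therefore equals $\dim E_n(z)$, which by tightness does not depend on $n$.

If $P(z)$ is the image of a column-finite idempotent, then $P(z)_{\xi,x}$ is the image of its value at $(\xi,x)$, acting on $\xi^{(\N)}$. Applying the idempotent to a fixed vector gives a continuous section with values in a finite-dimensional space. Such sections span all the fibres, which have constant dimension. Hence the $P(z)_{\xi,x}$ form a real vector bundle over $[1,\infty)$. Likewise, a path of representations on fixed vector spaces gives a bundle over $[1,\infty)\times[0,1]$.

The split embeddings induce isomorphisms $E_n(z)\cong P(z)_{\xi,n}$. Thus an orientation of the bundle orients every $E_n(z)$. Define $q_n(z,\xi)\in\F_2$ to be $0$ if $\theta_{n-1}(z)\cdots\theta_1(z)$ preserves these orientations, and $1$ otherwise. This does not depend on the orientation of the bundle. As a function of $\xi$, it is additive under direct sums, invariant under isomorphism, and constant along paths.

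We claim that it depends only on $\dim\xi$. Fix bases. Reflecting a basis vector of $\xi(f,l+1)$ when necessary, successively for $l=1,2,\dots$, we can give every square matrix $v_{f,l}$ positive determinant. The square matrices of positive determinant form a path connected space. So do the pairs $(v,w)$ of non-square matrices of given size with $wv=1$. This proves the claim. Consequently, $q_n(z,-)$ extends to a homomorphism on the group generated by the dimension vectors of the representations tight on $z$.

\emph{Step 2: Sums of flows.} Let $\xi$ be tight on $z+z'$. The isomorphism $P(z)\oplus P(z')\cong P(z+z')$ induces an automorphism of $E_n(z+z')$. Let $g_n(\xi)\in\F_2$ record the sign of its determinant. This automorphism is given by a finite matrix over $A_n$ that does not depend on $\xi$. Comparing orientations, we obtain
\begin{multline}\label{eq:signs}
q_n(z+z',\xi)+q_n(z,\xi)+q_n(z',\xi)\\
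=g_1(\xi)+g_n(\xi)+\sum_{l=2}^n\sum_{\gamma\in J}\beta(z,z')_\gamma\dim\xi(\gamma,l).
\end{multline}

\emph{Step 3: Removing $g_1$ and $g_n$.} Fix finitely many pairs $(z,z')$. Choose $m\ge2$ so large that, for these pairs, the matrices defining $g_1$ involve only generators with second index less than $m-1$. Put $n=m+1$.

Given $y\in\Z^J$ and a large integer $\ell$, we choose representations $\xi^+$ and $\xi^-$ with the following dimensions. For $\gamma\in J$, the space $\xi^\pm(\gamma,l)$ has dimension $y^\pm_\gamma$ if $l=m$, and is zero otherwise. For $f\in I$,
\[
\dim\xi^\pm(f,l)=\begin{cases}
\ell&\text{if }l<m,\\
\ell-y^\pm\cdot c(f)^+&\text{if }l=m,\\
\max\{\ell-y^+\cdot c(f),\ \ell-y^-\cdot c(f)\}&\text{if }l>m.
\end{cases}
\]
The maps $v_{f,l}$ are then square for $l\ne m$, and we take them to be identities for $l\ne m-1,m$. The domain of $v_{f,m}$ has dimension $\ell-y^\pm\cdot c(f)$. So such representations exist, and both are tight on any flow $z$ with $y\in z^\perp$. The vector $\mathbf d_y=\dim\xi^+-\dim\xi^-$ is independent of $\ell$ and additive in $y$. Hence
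\[
Q_z(y)=q_n(z,\mathbf d_y)
\]
is a homomorphism $z^\perp\to\F_2$. Extend it to $\Z^J$, and view it as an element $Q_z\in\F_2^J$.

Let $(z,z')$ be one of our pairs, and let $y\in(z+z')^\perp$. The representations $\xi^+$ and $\xi^-$ agree on the generators that occur in $g_1$ and $g_n$. Subtracting the two instances of \eqref{eq:signs} gives
\[
y\cdot(Q_{z+z'}+Q_z+Q_{z'})=y\cdot\beta(z,z').
\]
By compactness of $(\F_2^J)^N$, there is a family $(Q_z)$ satisfying this for all pairs at once. In view of \eqref{eq:comm}, the factor set $\omega(z,z')=\beta(z,z')+Q_{z+z'}+Q_z+Q_{z'}$ has the required properties.
\end{proof}

\begin{parag}[The choice of $c$]\label{par:c}
Let $Y$ be a triangulation of the $8$-manifold $\mathbb{CP}^2\times\mathbb{CP}^2$, with its vertices ordered. Let $I$ be the set of pairs $(\tau,i)$, where $\tau$ is a $2$-simplex and $i\in\{0,1\}$. Identify the group of integral $2$-boundaries with $\Z^J$ by choosing a basis $J$. Define $c$ by requiring $y\cdot c(\tau,i)$ to be $(-1)^i$ times the coefficient of $\tau$ in the boundary $y$. Then $\ker c$ consists of the pairs $z=(z_0,z_1)$ of integral $2$-cochains such that $\bar z=z_0-z_1$ is a cocycle.

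We shall use Steenrod's product $\smile_1$ \cite{Ste47}. For mod $2$ cochains $u$, $u'$ of degree $2$, it is given on an ordered $3$-simplex by
\[
(u\smile_1u')(0123)=u(023)u'(012)+u(013)u'(123).
\]
If $u$ and $u'$ are cocycles, and $uu'$ denotes their pointwise product, then
\begin{equation}\label{eq:cup}
\begin{split}
\delta(u\smile_1u')&=u\smile u'+u'\smile u,\\
\delta(uu')&=u\smile_1u'+u'\smile_1u.
\end{split}
\end{equation}
\end{parag}

\begin{lemma}\label{lma:steenrod}
For this $c$, no factor set satisfies conditions {\rm (i)} and {\rm (ii)} of Proposition~\ref{prp:factor}.
\end{lemma}
\begin{proof}
Suppose that $\omega$ is such a factor set. Chains and cochains are taken mod $2$ unless stated otherwise. For a simplex $D$, let $K_D$ consist of those $z\in\ker c$ for which $z_0$ and $z_1$ vanish on the faces of $D$, and put $N_D=N\cap K_D$. The subgroup $K_D$ is a direct summand of $\ker c$. Since we may add the same cochain to $z_0$ and $z_1$, the monoids $N$ and $N_D$ generate $\ker c$ and $K_D$ as groups.

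Regard $\omega(z,z')$ as the $3$-cocycle $D\mapsto\partial D\cdot\omega(z,z')$. Condition (i) then reads $\omega(z,z')+\omega(z',z)=\delta(z_0z'_0+z_1z'_1)$. By \eqref{eq:cup}, the factor set
\[
\eta(z,z')=\omega(z,z')+\bar z\smile_1\bar z'+\delta(z_0z'_1)
\]
is symmetric. By (ii), its value on a $3$-simplex $D$ is zero for $z,z'\in N_D$.

A symmetric factor set on $N$ defines a cancellative commutative extension of $N$, and hence an abelian extension of the free group $\ker c$. The latter splits. So there are $3$-cochains $r(z)$ with
\[
\eta(z,z')=r(z+z')+r(z)+r(z').
\]
For each $3$-simplex $D$, the function $z\mapsto r(z)(D)$ is additive on $N_D$, and this restriction extends to a homomorphism on $\ker c$. Subtracting the extension, we may assume that $r(z)(D)=0$ for $z\in N_D$.

Put $L(z)=\bar z\smile\bar z+\delta r(z)$. By \eqref{eq:cup}, $L$ is additive, so it extends to $\ker c$. Restrict it to the elements $(u,0)$. We obtain an additive map $L$ from integral $2$-cocycles to mod $2$ cocycles of degree $4$, such that $[L(u)]=[u]^2$, and $L(u)(C)=0$ whenever $u$ vanishes on the faces of the $4$-simplex $C$.

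We now show that such a map must induce multiplication by a fixed class. The integral $2$-cocycles of $Y$ restrict onto those of $C$, and these form a direct summand of the $2$-cochains of $C$. Hence $L(u)(C)$ is a linear combination of the values of $u$ on the faces of $C$. This extends $L$ to a linear map $L_2\colon C^2(Y)\to C^4(Y)$ that is \emph{local}: it sends the indicator $\tau^*$ of a simplex $\tau$ to a cochain supported on the simplices containing $\tau$.

For any simplex $\tau$, the cochains supported on the simplices containing $\tau$ form a subcomplex. It computes the local cohomology of $Y$ at an interior point of $\tau$, and so is exact in degrees below $8$. For an edge $\tau$, the cochain $L_2\delta\tau^*$ is a cocycle in this subcomplex. Hence there is a local map $L_1\colon C^1(Y)\to C^3(Y)$ with $\delta L_1=L_2\delta$. Repeating the argument at the vertices gives a local map $L_0\colon C^0(Y)\to C^2(Y)$ with $\delta L_0=L_1\delta$. Then $w=L_0(1)$ is a $2$-cocycle.

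The transposes of the $L_i$ are maps $C_{i+2}(Y)\to C_i(Y)$, for $i\le2$, which commute with $\partial$ and send each simplex to a chain in that simplex. The cap product with $w$ has the same properties. On $C_2(Y)$, both give $w$ when composed with the augmentation. As simplices are acyclic, the two are chain homotopic in these degrees, by the acyclic carrier lemma. It follows that
\[
[u]^2=[L(u)]=[w]\smile[u]\quad\text{for every integral $2$-cocycle }u.
\]
But $H^*(Y;\F_2)=\F_2[a,b]/(a^3,b^3)$, where $a$ and $b$ are reductions of integral classes of degree $2$. The equation $a^2=[w]a$ forces $[w]=a$, and $b^2=[w]b$ forces $[w]=b$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:sign}
Let $c$ be as in \ref{par:c}. The preordered monoid $\V^*(R_c)$ of the unital $\R$-algebra $R_c$ is not isomorphic to $\V^*(T)$ for any system $T$. In particular, it is not isomorphic to $\V^*(R)$ for any ring with $2R=0$, nor for any complex Banach algebra $R$.
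\end{theorem}
\begin{proof}
An isomorphism of preordered monoids $\V^*(R_c)\cong\V^*(T)$ induces an isomorphism of ordered monoids $\SR(R_c)\cong\SR(T)$. By Lemma~\ref{lma:flows}, the map $z\mapsto\sup_n\sigma_n(sz)$ given by \ref{par:Rc} would then lift to a monoid morphism $N\to\V^*(R_c)$. This is impossible by Proposition~\ref{prp:factor} and Lemma~\ref{lma:steenrod}. The last assertion follows from Theorem~\ref{thm:structure}.
\end{proof}

\end{document}
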